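# Large-order behavior and Stokes phenomena in diffusive systems with general initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Serantes, Spaliński, Svensson and Withers organized solutions of the telegrapher's equation into transseries and found their large-order behavior for several initial profiles. We treat an arbitrary diffusive mode in any number of dimensions. For every nonzero profile with at least Gaussian decay, we prove that the hydrodynamic series diverges at almost every spacetime point, unless the dispersion relation is exactly that of Fick's law or of the telegrapher's equation. For compactly supported data we determine the exact rate of factorial growth. For the telegrapher's equation we obtain the Borel transform in closed form for arbitrary data, identify the Stokes phenomenon with the monodromy of a heat flow, and classify the data whose series converge. In even spatial dimensions these include all compactly supported data, once the past light cone covers their support.

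## 1 Introduction

The hydrodynamic expansion carries information about transient degrees of freedom in its large-order behavior. In boost-invariant flow it diverges factorially, and its Borel singularities correspond to decaying modes [2, 3]. Heller et al. [1] extended this picture to linear perturbations without boost invariance. They rescaled $t\to t/\epsilon^2$ and $x\to x/\epsilon$, which makes a diffusive mode perturbative in $\epsilon$ and the transients nonperturbative. Their model was the telegrapher's equation

$$\epsilon^2\tau\,\partial_t^2\rho+\partial_t\rho-D\nabla^2\rho=0,\qquad \rho(0,x)=0,\quad \partial_t\rho(0,x)=v(x),\tag{1.1}$$

in one spatial dimension. At $\epsilon=1$ signals travel at speed $c=\sqrt{D/\tau}$, and the two modes collide at $k_c=1/\sqrt{4D\tau}$.

In [1] the perturbative series was found to converge for data with momenta below $k_c$. It was argued to diverge otherwise, in any causal theory, barring fine-tuned cancellations. Unbounded momentum support led to factorial growth in all the examples. For a Gaussian of width $s$, studied at its center, the leading Borel singularity switches at $t_c=s^2/2D$ from a data-dependent position to $t/\tau$.

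Related work has mostly concerned a different series, the gradient expansion of the constitutive relations. A support criterion for it was given in [4], whose appendix B notes that an expansion in time derivatives is governed by the inverse dispersion relation $k^2(\omega)$. Its factorial growth in nonlinear flows was observed numerically in [5] and described by a factorial-over-power ansatz in [6]. Causality constraints on momentum-space expansions were proved in [7, 8]. Finite-order expansions of damped waves around the heat flow are well established, see for example [9, 10]. We know of no determination of the large-order behavior of the series of [1] for a general mode or for general data.

We obtain the following results in $d\ge1$ spatial dimensions.

- For any diffusive mode and compactly supported data, the Borel radius is $t\Omega$ at almost every point. The frequency $\Omega$ is fixed by $k^2(\omega)$ and the residue of the mode (Theorem 1).
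- For data with Gaussian decay, convergence forces the dispersion relation to be that of Fick's law or of (1.1) (Theorem 2). This proves the divergence expected in [1] for all such data in all other theories, including a holographic and a kinetic example.
- For (1.1) with arbitrary data, the Borel transform is given by the solution of the heat equation at two complex times (Theorem 3).
- For (1.1) we find exactly which data give a convergent series (Theorem 4). Bounded momentum support is not necessary, even for Schwartz data in $d=1$.

Relating summability to the analytic continuation of data is an idea from Lutz, Miyake and Schäfke [11]. Integral transformations between heat and wave equations are classical [12]. Our lower bounds use potential theory in the time variable [13], in the tradition of Hartogs, and standard facts about entire functions [14].

## 2 The perturbative sector for a general diffusive mode

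### 2.1 Constructing the series

Consider an isotropic mode that contributes $f(Q)\,e^{-\lambda(Q)t}\,\hat v(k)$ to a field in momentum space, where

$$Q=Dk^2,\qquad \lambda(Q)=i\omega=Q+\lambda_2Q^2+\lambda_3Q^3+\dots$$

We assume only that $\lambda$ and the residue $f\not\equiv0$ are holomorphic near $Q=0$, and that $\hat v$ is bounded and measurable. Following [1], we hold $v$ fixed in the rescaled coordinates and expand

$$f(\epsilon^2q)\,e^{-t\lambda(\epsilon^2q)/\epsilon^2}=\sum_{n\ge0}\epsilon^{2n}\hat a_n(t,q),\qquad a_n(t,x)=\int d^dk\;\hat a_n(t,Dk^2)\,\hat v(k)\,e^{ik\cdot x}.\tag{2.1}$$

We call $\sum a_n\epsilon^{2n}$ the hydrodynamic series. For the telegrapher's equation

$$Q=\lambda-\tau\lambda^2,\qquad f=\frac1{1-2\tau\lambda},\tag{2.2}$$

and the coefficient called $a_{n+1}$ in [1] is our $\tau a_n$.

The Borel radius $r(t,x)$ is defined by $1/r=\limsup|a_n/n!|^{1/n}$. Factorial divergence means $r<\infty$.

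The data enter through the heat flow at complex time,

$$U(T,x)=\int d^dk\;\hat v(k)\,e^{ik\cdot x-Dk^2T},\qquad \operatorname{Re}T>0.$$

We often suppress $x$. Cauchy's formula in the variable $Q=\epsilon^2q$ gives

$$\hat a_n=q^n\oint\frac{dQ}{2\pi i}\,\frac{f(Q)}{Q^{n+1}}\,e^{-qt\lambda(Q)/Q}.$$

On a small circle $t\lambda/Q$ is close to $t$, so we may integrate over $k$ and obtain

$$a_n(t)=(-1)^n\oint\frac{dQ}{2\pi i}\,\frac{f(Q)}{Q^{n+1}}\;U^{(n)}\!\left(\frac{t\lambda(Q)}{Q}\right).\tag{2.3}$$

This has two consequences. First, $a_n$ is holomorphic for $\operatorname{Re}t>0$, and $|a_n|\le C^{n+1}n!$ on compact subsets. Second, $a_n(t)$ is a linear combination of $U(t),\dots,U^{(2n)}(t)$ with coefficients independent of the data. We can therefore apply it to any function holomorphic near $t$.

Let $Q(\lambda)$ be the inverse dispersion relation, and put $g(\lambda)=Q(\lambda)/\lambda$, so that $g(0)=1$. Taking $U=T^{-\beta}$ in (2.3) and changing the integration variable to $\lambda$ gives

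$$a_n=(\beta)_n\,t^{-\beta-n}\,[\lambda^n]\big(f\,Q'\,g^{\beta-1}\big).\tag{2.4}$$

Here $(\beta)_n$ is the rising factorial, $Q'=dQ/d\lambda$, and $[\lambda^n]$ extracts a Taylor coefficient. Below, $C$ denotes constants independent of the indices $n$ and $m$.

### 2.2 Localized initial data

We call $v\neq0$ *localized* if it is a function or complex measure with $\int e^{b|y|^2}|v|<\infty$ for some $b>0$. With $w=1/T$,

$$U(1/w,x)=\Big(\frac{w}{4\pi D}\Big)^{d/2}\int e^{-w|x-y|^2/4D}\,v(y)\,d^dy.\tag{2.5}$$

The integral is holomorphic for $\operatorname{Re}w>-4Db$ and bounded for $\operatorname{Re}w\ge0$. We call $x$ *regular* if the integral is not constant in $w$.

Almost every $x$ is regular. Indeed, letting $w\to+\infty$ shows that the constant would be the mass of $v$ at the point $x$, which vanishes for all but countably many $x$. The remaining irregular points are zeros of the nonzero real-analytic function $U(1,\cdot)$.

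At a regular point write

$$U(1/w)=w^\alpha E(w),\qquad E(w)=\sum_{m\ge0}u_mw^m,\qquad u_0\ne0.$$

The number $\alpha-d/2$ is a nonnegative integer, and it is zero when $\int v\ne0$. The function $E$ is nonconstant and bounded for $\operatorname{Re}w\ge0$. It is entire if $v$ has compact support. We need two further properties.

**(E1)** *The set $\mathcal M=\{m:u_m\neq0\}$ is infinite and has greatest common divisor 1.* A nonconstant polynomial is unbounded on a half-plane, so $\mathcal M$ is infinite. If $j\ge2$ divided all its elements, $E$ would be invariant under rotation by $2\pi/j$. It would then extend to a bounded entire function, and so be constant.

**(E2)** *There is $\kappa>0$ such that $|u_m|\ge(\kappa/m)^m$ for infinitely many $m$.* Otherwise $E$ would be entire of exponential type zero. Such a function is constant if it is bounded on a line [14].

Define

$$A(\lambda)=f\,Q'\,g^{\alpha-1},\qquad \Omega=\sup\{R:\ g\text{ and }A\text{ continue holomorphically to }|\lambda|<R\}.\tag{2.6}$$

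Applying (2.4) term by term gives, for small $w$,

$$F_n(w):=w^{-\alpha-n}a_n(1/w)=\sum_{m\ge0}(\alpha+m)_n\,u_m\,w^m\,[\lambda^n](Ag^m).\tag{2.7}$$

Each power of $w$ multiplies a single Taylor coefficient. Varying the time will therefore allow us to rule out cancellations.

**Lemma 1.**

(a) *For every $0<R<\Omega$ there are $C,G$ with $|F_n(w)|\le C\,n!\,R^{-n}\sum_m|u_m|\,(G|w|)^m$.*

(b) *If $|F_n|\le M_n$ on $|w|\le w_0$, then $\big|u_m[\lambda^n](Ag^m)\big|\le(2n+1)\,M_n\,w_0^{-m}/n!$.*

(c) *If $Ag^m$ is holomorphic in $|\lambda|<R$ for every $m\in\mathcal M$, then $\Omega\ge R$.*

*Proof.* For (a), choose $\ell\in(R,\Omega)$ and put $\eta=1-R/\ell$. Cauchy's inequality gives $|[\lambda^n](Ag^m)|\le CG_0^m\ell^{-n}$. The binomial series gives $(\alpha+m)_n\le n!\,(1-\eta)^{-n}\eta^{-\alpha-m}$. Take $G=G_0/\eta$.

Part (b) is Cauchy's inequality in $w$, together with $(\alpha+m)_n\ge(\tfrac12)_n\ge n!/(2n+1)$.

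For (c), $A$ is holomorphic because $0\in\mathcal M$. Hence $g^m$ is meromorphic for $m\in\mathcal M$. By (E1), $g$ is a product of integer powers of these functions, so it is meromorphic. A pole of $g$ would give a pole of $Ag^m$ for large $m\in\mathcal M$. ∎

By (2.3) and part (a), there is $w_0>0$ such that the $F_n$ are holomorphic on the connected domain

$$\{\operatorname{Re}w>0\}\cup\{|w|<2w_0\},\qquad\text{with } |F_n|\le C^{n+1}n!\text{ on compact subsets.}\tag{2.8}$$

To carry bounds from real times to $w=0$ we use the following form of the two-constants theorem. Its proof is recalled in appendix A.

**Lemma 2.** *Let $K\subset\mathbb R$ be compact with positive length. Let $\mathcal D$ be a bounded domain containing $K$ and the disc $|w|\le w_0$. There is $\theta\in(0,1)$ with the following property. If $F$ is holomorphic, $|F|\le M$ on $\mathcal D$, and $|F|\le\mu\le M$ on $K$, then $|F|\le\mu^\theta M^{1-\theta}$ on $|w|\le w_0$.*

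*For $w_0=1$ and $\mathcal D=\{|w|<S\}$ with $S$ large, one may take $1-\theta=C_K/\log S$.*

## 3 Large-order behavior

Throughout this section $v$ is localized and $x$ is regular.

### 3.1 The rate of factorial growth

**Theorem 1.**

(a) *If $E$ is entire, in particular if $v$ has compact support, then $r(t,x)\ge t\Omega$ for all $t>0$, and*
$$r(t,x)=t\,\Omega\quad\text{for almost every }t.$$

(b) *Suppose $\lambda(Q)\not\equiv Q$. If $\Omega<\infty$, or if $E$ is not entire, the series diverges factorially for almost every $t$.*

*Proof.* (a) The inequality follows from Lemma 1(a). Suppose it is strict on a set of positive measure. Then there are $R_1>\Omega$, a constant $C$, and a compact set $K$ of positive length on which $|F_n|\le C\,n!\,R_1^{-n}$ for all $n$. This is because the set in question is contained in a countable union of compact sets of this form.

Fix $R_0<\Omega$. On each disc $|w|<S$, Lemma 1(a) gives $|F_n|\le C_S\,n!\,R_0^{-n}$. Lemma 2 then gives

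$$|F_n|\le C\,n!\,R^{-n}\quad\text{on }|w|\le1,\qquad R=R_1^\theta R_0^{1-\theta}.$$

For large $S$ the exponent $\theta$ is close to 1, so $R>\Omega$. But parts (b) and (c) of Lemma 1 imply $\Omega\ge R$, a contradiction.

(b) Suppose $r=\infty$ on a set of positive measure. By Egorov's theorem, $|F_n/n!|^{1/n}\to0$ uniformly on a compact set of positive length. By (2.8) and Lemma 2, the same holds on $|w|\le w_0$. Parts (b) and (c) of Lemma 1 give $\Omega=\infty$.

Summing the bound in Lemma 1(b) over $n$ also gives

$$|u_m|\,|A(\lambda)|\,|g(\lambda)|^m\le C_\lambda\,w_0^{-m}$$

for every $\lambda$. Thus $\limsup|u_m|^{1/m}\le1/(w_0|g(\lambda)|)$ wherever $A(\lambda)\ne0$. The entire function $g$ is nonconstant, hence unbounded, so $E$ is entire. ∎

The growth rate for compactly supported data is therefore independent of the shape of the profile and of the position, apart from the index $\alpha$. It is set by singularities of $k^2(\omega)$ and $A$. In general it is not set by the mode collisions, which are singularities of $\omega(k)$.

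### 3.2 Convergence singles out the telegrapher's equation

Theorem 1 leaves open the case in which $g$, $A$ and $E$ are all entire. The coefficients then grow more slowly than $n!$, but convergence remains exceptional.

**Theorem 2.** *Suppose that for each $t$ in a set of positive measure the hydrodynamic series converges for some $\epsilon\neq0$. Then the dispersion relation is exactly*
$$Dk^2=\lambda-\lambda_2\lambda^2.$$

*Proof.* If $g$ is constant, this holds with $\lambda_2=0$. Assume that $g$ is nonconstant. As before, there is a compact set $K$ of positive length on which $|F_n|\le C^{n+1}$. By (2.8) and Lemma 2, there is $\theta\in(0,1]$ with

$$|F_n|\le C^{n+1}(n!)^{1-\theta}\quad\text{on }|w|\le w_0.\tag{3.1}$$

*Step 1: a bound on $g$.* Lemma 1(b) gives $|u_m[\lambda^n](Ag^m)|\le C^{n+m+1}(n!)^{-\theta}$. Hence $A$ and $g$ are entire, and

$$|u_mA(\lambda)g(\lambda)^m|\le C^{m+1}\exp\big(C|\lambda|^{1/\theta}\big).$$

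Take $m\in\mathcal M$ with $m\ge1$. On the circle $|\lambda|=m^\theta$ we have $|u_mAg^m|\le e^{Cm}$ and $|A|\le e^{Cm}$. Since also $|u_m|\le e^{Cm}$, it follows that

$$m\log^+|g|\le Cm+\log\frac1{|u_m|}+\log^+\frac1{|A|}.$$

By Jensen's formula, the mean of $\log|A|$ on circles of radius at least 1 is bounded below. The mean of the last term is therefore at most $Cm$. Writing $N(R)$ for the mean of $\log^+|g|$ on $|\lambda|=R$, we obtain

$$N(m^\theta)\le C+\frac1m\log\frac1{|u_m|}.\tag{3.2}$$

*Step 2: improving $\theta$ to 1.* Jensen's formula for $g-1$ gives $N(R)\ge\log R-C$. Then (3.2) implies $|u_m|\le C^mm^{-\theta m}$, and so

$$\sum_m|u_m|S^m\le C\exp(CS^{1/\theta}).$$

By Lemma 1(a), $F_n$ is entire and $|F_n|\le C^{n+1}n!$ on $|w|\le n^\theta$. We apply the last statement of Lemma 2 with $S=n^\theta$. For large $n$ it gives

$$|F_n|\le C^{n+1}(n!)^{C_K/(\theta\log n)}\le C'^{\,n+1}\quad\text{on }|w|\le1.$$

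Thus (3.1) holds with $\theta=1$, and so does (3.2).

*Step 3: $g$ is linear.* Combining (3.2) at $\theta=1$ with (E2) gives $N(m)\le\log m+C$ for infinitely many $m$. The Poisson inequality $\log\max_{|\lambda|=m/2}|g|\le3N(m)$ and Cauchy's inequalities show that $g$ is a polynomial. A polynomial of degree $p$ has $N(R)=p\log R+O(1)$, so $p=1$. Hence $g=1-\lambda_2\lambda$. ∎

### 3.3 Examples

The relation in Theorem 2 requires $\lambda_3=2\lambda_2^2$. Three transport coefficients can therefore suffice to prove divergence for all localized data.

*Holography.* For the shear mode of strongly coupled $\mathcal N=4$ super Yang–Mills theory, in units where the temperature is $1/2\pi$, one has [15]

$$i\omega=\frac{k^2}2+\frac{1-\ln2}{4}\,k^4+\frac{24\ln^22-\pi^2}{96}\,k^6+\dots$$

So $\lambda_3\approx0.138$, whereas $2\lambda_2^2\approx0.188$. For every localized profile, the series has zero radius of convergence at almost every spacetime point.

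*Kinetic theory.* Charge diffusion in the relaxation time approximation obeys $1-\tau\lambda=\tau k\cot\tau k$ [16]. If $k^2$ were entire in $\lambda$, it would omit the values $(\pi/\tau)^2$ and $(2\pi/\tau)^2$, contradicting Picard's theorem. Hence $\Omega<\infty$, and the divergence is factorial.

*Causal theories with finitely many fields.* Here $Q(\lambda)$ is algebraic, and causality requires $\operatorname{Im}\omega\le|\operatorname{Im}k|$ on every branch [7]. If $\Omega=\infty$, then $Q(\lambda)$ is a polynomial. Degree 1 violates the inequality at large imaginary $k$, and degree 3 or more violates it at large real $k$. Every such mode other than the telegrapher's therefore gives factorial divergence.

*Gaussian data in any theory.* The profile $\hat v\propto e^{-Dk^2t_c}$ at time $t$ gives the same series as a point source at time $t+t_c$ for the mode $(t\lambda+t_cQ)/(t+t_c)$. For a point source, $F_n$ depends only on $w|x|^2$, so Theorem 1(a) holds at every time for almost every $x$. The Borel radius is then given by (2.6), with $\lambda$ replaced by

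$$z=t\lambda(Q)+t_cQ.$$

The critical points of this map satisfy $t\,d\lambda/dQ=-t_c$. They generalize the data-dependent saddles $k_\pm$ of [1] to an arbitrary mode.

The decay assumption in Theorem 1(b) is sharp in its exponent. For $1<p<2$ there are nonzero data with $|v|\le Ce^{-|x|^p}$ and $|\hat v|\le Ce^{-\kappa|k|^{p/(p-1)}}$ for some $\kappa>0$ [17]. Then $U$ is entire, and (2.3) gives $r=\infty$ in every theory.

## 4 Stokes phenomena for arbitrary initial data

From now on we consider the telegrapher's equation, and we assume only that $\hat v$ is bounded and measurable. Its state is the pair $(\rho,\partial_t\rho)$, so we also use

$$\tilde a_n=a_n+\tau\,\partial_ta_{n-1},\qquad a_{-1}=0.$$

These are the coefficients for the initial conditions $\rho=v$, $\partial_t\rho=0$, and they are obtained from (2.1) by replacing $f$ with $fg$. We normalize the Borel transforms as

$$B(z)=\sum_n\frac{a_nz^n}{(\frac12)_n},\qquad \tilde B(z)=\sum_n\frac{\tilde a_nz^n}{(\frac12)_n}.$$

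Using $(\tfrac12)_n$ in place of $n!$ changes neither the radius of convergence nor the exponential type.

**Theorem 3.** *Fix $t>0$ and $x$, and put*
$$z=-\frac{(T-t)^2}{4\tau T}.\tag{4.1}$$
*For $T$ near $t$,*
$$B(z)=\frac{T\,U(T)+t\,U(t^2/T)}{T+t},\qquad \tilde B(z)=\frac{U(T)+U(t^2/T)}2.\tag{4.2}$$
*Both are holomorphic in $|z|<R$ if and only if $U$ continues to a single-valued holomorphic function on*
$$\mathcal L_R=\{T\ne0:\ |T-t|^2<4\tau R\,|T|\}.$$

*Proof.* The map (4.1) has degree two and identifies $T$ with $t^2/T$. The right-hand sides of (4.2) are invariant under this exchange, so they are holomorphic in $z$ near 0.

At order $z^n$, both sides of each identity are linear in $U(t),\dots,U^{(2n)}(t)$. The functions $T^{-\beta}$ span all possible values of these derivatives, so it suffices to check them. Equations (2.2) and (2.4) give

$$a_n=t^{-\beta}\Big(\frac\tau t\Big)^n\frac{(\beta)_n(1-\beta)_n}{n!},\qquad \tilde a_n=t^{-\beta}\Big(\frac\tau t\Big)^n\frac{(\beta)_n(-\beta)_n}{n!}.$$

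Put $T=te^{2i\varphi}$, so that $z=(t/\tau)\sin^2\varphi$. By [18, eqs. 15.4.12 and 15.4.14],

$$t^\beta B={}_2F_1\big(\beta,1-\beta;\tfrac12;\sin^2\varphi\big)=\frac{\cos(2\beta-1)\varphi}{\cos\varphi},$$
$$t^\beta\tilde B={}_2F_1\big(\beta,-\beta;\tfrac12;\sin^2\varphi\big)=\cos2\beta\varphi.$$

These agree with (4.2).

The set $\mathcal L_R$ is the preimage of the disc $|z|<R$. It is connected because (4.1) is ramified over $z=0$. If $U$ is holomorphic there, so are the right-hand sides of (4.2), since the numerator of $B$ vanishes at $T=-t$. They descend to the disc.

Conversely, (4.2) is inverted by

$$U(T)=\tilde B(z)+\frac{T+t}{T-t}\,\big(B(z)-\tilde B(z)\big).\tag{4.3}$$

This continues $U$ to $\mathcal L_R$, with a removable singularity at $T=t$. ∎

Let $r_*(t,x)$ be the supremum of the admissible $R$. It is the smaller of the Borel radii of $\rho$ and $\partial_t\rho$.

For almost every $t$ it equals $r$. To see this, note that the functions $n^{-1}\log|a_n(t)/n!|$ are subharmonic and locally bounded above, uniformly in $n$. Outside a polar set, their limit superior equals its upper semicontinuous regularization [13]. At such times, Hartogs' lemma and Cauchy's inequality transfer the growth bound from $a_n$ to $\partial_ta_n$.

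Exceptional times do occur. In $d=2$ at $x=0$, a difference of two Gaussians gives $U=(T+t_1)^{-1}-\sqrt{t_2/t_1}\,(T+t_2)^{-1}$. By (4.2), every $a_n$ vanishes at $t=\sqrt{t_1t_2}$. Thus "almost every" cannot be dropped from Theorem 1(b).

### 4.1 The two kinds of Borel singularity

According to Theorem 3, there are two obstructions to enlarging the Borel disc. The first is a singularity of the heat flow at some time $T_*$. It produces a data-dependent Borel singularity at $z(T_*)$.

The second is monodromy. For $R\le t/\tau$ the set $\mathcal L_R$ avoids the negative real axis, while for $R>t/\tau$ it contains the whole circle $|T|=t$. Suppose $U$ continues along the upper and lower halves of this circle to germs $U_+$ and $U_-$ at $T=-t$. Put $\delta U=U_+-U_-$. Continuing $B$ along the real axis toward $t/\tau$ gives

$$B(z)=\text{holomorphic}+\frac i2\sqrt{\frac{z}{t/\tau-z}}\;B_{-t}[\delta U]\Big(z-\frac t\tau\Big).\tag{4.4}$$

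Here $B_{-t}[\delta U]$ is the first expression in (4.2), with $t$ replaced by $-t$ and $U$ by $\delta U$.

To derive (4.4), take $T$ on the upper half-circle, so that $t^2/T$ is on the lower one. The average $(U_++U_-)/2$ contributes a function holomorphic at $z=t/\tau$. The remainder is

$$\frac{T\,\delta U(T)-t\,\delta U(t^2/T)}{2(T+t)}=\frac{T-t}{2(T+t)}\,B_{-t}[\delta U].$$

Finally, $(T-t)/(T+t)=i\tan\varphi$, and replacing $t$ by $-t$ in (4.1) replaces $z$ by $z-t/\tau$.

Equation (4.4) is a resurgence relation for general data. The transient series at $z=t/\tau$ is the hydrodynamic series at time $-t$, evaluated on the monodromy of the heat flow. By (4.3), the pair $(B,\tilde B)$ is singular there exactly when $\delta U\not\equiv0$.

For a Gaussian,

$$U\propto(T+t_c)^{-d/2}\exp\Big(-\frac{|x|^2}{4D(T+t_c)}\Big).$$

Its only finite singularity is $T_*=-t_c$, which is a branch point exactly when $d$ is odd. The circle $|T|=t$ encloses it when $t>t_c$. When $t\le t_c$, the cut $(-\infty,-t_c]$ avoids $\mathcal L_R$ for all $R\le z(-t_c)$. Hence, at every $x$,

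$$r_*=\begin{cases}t/\tau,& d\text{ odd and }t>t_c,\\[4pt] \dfrac{(t+t_c)^2}{4\tau t_c},&\text{otherwise.}\end{cases}\tag{4.5}$$

For $d=1$ and $x=0$ this is the result of [1]. We see that the transition at $t_c$ occurs at all positions in odd dimensions, and is absent in even ones. More generally, (2.5) shows that localized data at a regular point have $\delta U\not\equiv0$ at all late times in odd $d$, and $\delta U\equiv0$ at all late times in even $d$.

### 4.2 Natural boundaries

The map (4.1) sends $\operatorname{Re}T>0$ onto $\operatorname{Re}z<t/2\tau$. Thus $r_*\ge t/2\tau$ for all data, and this bound is attained.

Take a nonzero smooth function $\chi$ supported in $[0,1]$. Choose radial Schwartz data with

$$U(T,0)=\int_0^\infty dq\,e^{-qT}\sum_{j\ge1}e^{-j^2}\chi(q-2^j).$$

This is a nonzero entire function times $\sum_je^{-j^2}e^{-2^jT}$. By Hadamard's gap theorem, the imaginary axis is a natural boundary. By (4.3), the pair $(B,\tilde B)$ cannot be continued across any point of the line $\operatorname{Re}z=t/2\tau$. So resurgence can fail even for smooth, rapidly decaying data.

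## 5 Initial data with a convergent series

Theorem 3 also identifies all the cancellations left open in [1]. For $k>0$ define

$$\Phi_x(k)=k^{d-2}\int_{S^{d-1}}d\mathbf n\;\hat v(k\mathbf n)\,e^{ik\mathbf n\cdot x},$$

where for $d=1$ the integral is the sum over $\mathbf n=\pm1$. Then

$$U(T,x)=\int_0^\infty k\,\Phi_x(k)\,e^{-Dk^2T}dk.$$

**Theorem 4.** *Fix $t>0$, $x$ and $\epsilon_0>0$. The hydrodynamic series of $\rho$ and $\partial_t\rho$ both converge for $|\epsilon|<\epsilon_0$ if and only if $\Phi_x(k)$ agrees, for almost every $k>k_c/\epsilon_0$, with an even entire function of exponential type at most $ct/\epsilon_0$.*

*Proof.* The series depend on $\epsilon$ and $\tau$ only through $\epsilon^2\tau$, so we may take $\epsilon_0=1$. Convergence then means that $B$ and $\tilde B$ are entire of exponential type at most 1.

We have $|z|\sim|T|/4\tau$ as $T\to\infty$ and $|z|\sim t^2/(4\tau|T|)$ as $T\to0$. By (4.2) and (4.3), convergence is therefore equivalent to a Laurent decomposition

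$$U(T)=U_\infty(T)+U_0(1/T),\qquad U_0(w)=\sum_{j\ge1}\gamma_jw^j,\tag{5.1}$$

where $U_\infty$ and $U_0$ are entire, of types at most $1/4\tau$ and $t^2/4\tau$ respectively.

Associate with $U_0$ the even function

$$\Psi(k)=2D\sum_{j\ge1}\gamma_j\frac{(Dk^2)^{j-1}}{(j-1)!}.$$

The type of $U_0$ is $\sigma=\limsup(j!\,|\gamma_j|)^{1/j}$, and Stirling's formula shows that $\Psi$ has type $2\sqrt{D\sigma}$. So the admissible $U_0$ correspond one-to-one to the even entire functions of type at most $ct$. Termwise integration gives, for $\operatorname{Re}T>0$,

$$U(T)-U_0(1/T)=\int_0^\infty k\,\big(\Phi_x(k)-\Psi(k)\big)\,e^{-Dk^2T}dk.\tag{5.2}$$

If $\Phi_x=\Psi$ beyond $k_c$, the right-hand side is entire of type at most $Dk_c^2=1/4\tau$. This proves (5.1).

Conversely, assume (5.1). On the line $\operatorname{Re}T=1$, equation (5.2) expresses $U_\infty$ as the Fourier transform of an integrable function of $q=Dk^2$. By the Paley–Wiener theorem, an integrable function whose transform is entire of type at most $1/4\tau$ vanishes almost everywhere for $|q|>1/4\tau$. Hence $\Phi_x=\Psi$ almost everywhere beyond $k_c$. ∎

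If $\hat v$ has bounded support, the entire function must be zero, and we recover the support condition of [1] for the angular average $\Phi_x$. Nonzero entire functions give new convergent solutions.

*Even dimensions.* Let $v$ be supported within a distance $L$ of $x$. The angular integral in $\Phi_x$ is even and entire of type at most $L$. For even $d$, the same is true of $\Phi_x$. The series therefore converges at $\epsilon=1$ whenever $L<ct$, although the momentum support is unbounded. For a point source this can also be read off from the classical Green's function, which is elementary in even $d$ [19].

In odd $d$, by contrast, $A=(1-\tau\lambda)^{\alpha-1}$ has a branch point. Theorem 1 then gives $r=t/\tau$ almost everywhere, for every nonzero compactly supported profile.

*One dimension.* Let $\psi\ne0$ be smooth, real and supported in $[-L,L]$. Let $\chi$ be smooth, real and odd, with $\chi(k)=1$ for $k\ge k_c/2$. Put

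$$\hat v(k)=i\chi(k)\hat\psi(k).$$

Then $v$ is a real Schwartz function with unbounded momentum support. For $k>k_c/2$,

$$\Phi_x(k)=i\,\frac{\hat\psi(k)e^{ikx}-\hat\psi(-k)e^{-ikx}}k,$$

which is even and entire of type at most $|x|+L$. The series converges at $\epsilon=1$ throughout the region $|x|+L<ct$.

These examples do not conflict with the convergence criterion of [4], which concerns the constitutive relations rather than the solution.

## 6 Resummation and superexponential decay

For Gaussian data, [1] found a transient that decays faster than exponentially and attributed it to the propagating tail of the profile. We now separate the contribution of the tail exactly, for any localized function $v$ in $d=1$.

For $t>1/4Db$ and $\epsilon>0$, the solution of (1.1) is

$$\begin{aligned}\rho(t,x)={}&\frac{\epsilon\tau}{\sqrt\pi}\int_0^{t/\tau}\frac{dz}{\sqrt z}\,e^{-z/\epsilon^2}B(z)\\&-\frac{\epsilon\,e^{-t/2\epsilon^2\tau}}{2c}\int_{\epsilon|x-y|>ct}J_0\!\left(\frac{\sqrt{\epsilon^2(x-y)^2/c^2-t^2}}{2\epsilon^2\tau}\right)v(y)\,dy.\end{aligned}\tag{6.1}$$

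To prove this, substitute $z=(t/\tau)\sin^2\varphi$ and use (4.2). The first term becomes

$$\epsilon\sqrt{\frac{\tau t}\pi}\int_{-\pi/2}^{\pi/2}d\varphi\;e^{i\varphi-t\sin^2\varphi/\epsilon^2\tau}\,U(te^{2i\varphi}).$$

The condition on $t$ makes (2.5) absolutely convergent on this circle, so we may exchange the integrals. Using

$$\int_{-\pi/2}^{\pi/2}\exp\big(pe^{2i\varphi}+p'e^{-2i\varphi}\big)\,d\varphi=\pi I_0\big(2\sqrt{pp'}\big),$$

we obtain

$$\frac{\epsilon\,e^{-t/2\epsilon^2\tau}}{2c}\int_{\mathbb R}I_0\!\left(\frac{\sqrt{t^2-\epsilon^2(x-y)^2/c^2}}{2\epsilon^2\tau}\right)v(y)\,dy.$$

The Riemann formula for the solution of (1.1) is the same integral restricted to $\epsilon|x-y|\le ct$ [19]. Subtracting the exterior part gives (6.1).

The second term of (6.1) involves only data outside the past light cone. Since $|J_0|\le1$, at $\epsilon=1$ its modulus is at most

$$\frac{e^{-t/2\tau}}{2c}\int_{|x-y|>ct}|v(y)|\,dy.$$

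For a Gaussian of width $s$ and $ct>|x|$, this is at most a constant times $\exp[-t/2\tau-(ct-|x|)^2/2s^2]$. This matches the rate found in [1].

For compactly supported data the second term vanishes once the cone covers the support. From then on, the Borel integral of the hydrodynamic series over $[0,t/\tau]$ gives the exact solution.

## 7 Discussion

The divergence anticipated in [1] holds for every localized profile, and it requires no genericity assumption on the data. The only dispersion relations that can escape it are those of Fick's law and of the telegrapher's equation. The model studied in [1] is therefore special: it has convergent solutions with localized data in even dimensions, and with suitable Schwartz data in one dimension.

The two types of Borel singularity found in [1] have distinct origins. The data-dependent one is the image of a singularity of the heat flow at complex time. The one at $t/\tau$ records the monodromy of that flow. The Stokes transition for Gaussian data occurs when the circle $|T|=t$ first encloses a branch point.

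Our results concern a single linear diffusive mode excited by one profile. For a general mode we have determined growth rates, but not the full analytic continuation of the Borel transform, and Theorems 1 and 2 require Gaussian decay. Sound modes and nonlinear flows are not covered. It would be useful to compute $\Omega$ in holography, since it fixes the factorial growth for all compactly supported shear perturbations.

## Appendix A: The two-constants estimate

We recall the proof of Lemma 2 from standard potential theory [13]. A real set of positive length is not polar. We may assume $0<\mu<M$. The function

$$h=\frac{\log(|F|/\mu)}{\log(M/\mu)}$$

is subharmonic, at most 1 on $\mathcal D$, and at most 0 on $K$.

Let $h^*$ be the upper semicontinuous regularization of the supremum of all subharmonic functions with these two bounds. It is subharmonic and vanishes on $K$ outside a polar set, so it is not identically 1. By the maximum principle, its maximum on $|w|\le w_0$ is less than 1. This proves the first statement.

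For the second, let $\Gamma\ge0$ be the Green's function of the complement of $K$ with pole at infinity. The maximum principle on $\{|w|<S\}\setminus K$ gives

$$h(w)\le\frac{\Gamma(w)}{\min_{|w'|=S}\Gamma(w')}.$$

The numerator is bounded on $|w|\le1$, and the denominator is $\log S+O(1)$. Hence $h\le C_K/\log S$ on the unit disc. ∎

## References

[1] M. P. Heller, A. Serantes, M. Spaliński, V. Svensson and B. Withers, *Transseries for causal diffusive systems*, arXiv:2011.13864.

[2] M. P. Heller, R. A. Janik and P. Witaszczyk, *Hydrodynamic gradient expansion in gauge theory plasmas*, Phys. Rev. Lett. 110 (2013) 211602.

[3] M. P. Heller and M. Spaliński, *Hydrodynamics beyond the gradient expansion: resurgence and resummation*, Phys. Rev. Lett. 115 (2015) 072501.

[4] M. P. Heller, A. Serantes, M. Spaliński, V. Svensson and B. Withers, *Hydrodynamic gradient expansion in linear response theory*, arXiv:2007.05524.

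[5] M. P. Heller, A. Serantes, M. Spaliński, V. Svensson and B. Withers, *Hydrodynamic gradient expansion diverges beyond Bjorken flow*, arXiv:2110.07621.

[6] M. P. Heller, A. Serantes, M. Spaliński, V. Svensson and B. Withers, *Relativistic hydrodynamics: a singulant perspective*, arXiv:2112.12794.

[7] M. P. Heller, A. Serantes, M. Spaliński and B. Withers, *Rigorous bounds on transport from causality*, arXiv:2212.07434.

[8] L. Gavassino, *The causal diamond of relativistic hydrodynamics*, arXiv:2610.02416.

[9] H. Michihisa, *$L^2$ asymptotic profiles of solutions to linear damped wave equations*, arXiv:1710.04870.

[10] M. Sobajima, *Asymptotic expansion for a class of second-order evolution equations in the energy space and its applications*, arXiv:2410.19366.

[11] D. A. Lutz, M. Miyake and R. Schäfke, *On the Borel summability of divergent solutions of the heat equation*, Nagoya Math. J. 154 (1999) 1.

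[12] L. R. Bragg and J. W. Dettman, *Related problems in partial differential equations*, Bull. Amer. Math. Soc. 74 (1968) 375.

[13] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[14] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[15] S. Grozdanov, P. K. Kovtun, A. O. Starinets and P. Tadić, *The complex life of hydrodynamic modes*, JHEP 11 (2019) 097. See also P. Arnaudo, *Shear mode transport coefficients from multiple polylogarithms*, arXiv:2602.06120.

[16] P. Romatschke, *Retarded correlators in kinetic theory: branch cuts, poles and hydrodynamic onset transitions*, Eur. Phys. J. C 76 (2016) 352.

[17] I. M. Gelfand and G. E. Shilov, *Generalized Functions*, vol. 2, ch. IV, Academic Press, 1968.

[18] *NIST Digital Library of Mathematical Functions*, §15.4.

[19] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, vol. II, Interscience, 1962.
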